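# Lattice Isometry and Siegel Theta Series

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that Siegel theta series of bounded degree do not classify lattices, even among even unimodular lattices without roots. Witt's two lattices of rank 16 have the same theta series in degrees up to three and differ in degree four. To our knowledge it has been open whether some fixed degree separates all lattices. We prove that none does: for every $g$ and every multiple $N\ge 2400g^2$ of 8, at least $2^{N^2/(2400g^2)}$ pairwise non-isometric even unimodular lattices of rank $N$ share their theta series of degree $g$. The lattices come from self-dual codes with equal weight enumerators of genus $g$. For binary codes the bound is nearly optimal, since we also show that genus $\lceil\sqrt{2N\log_2N}\rceil$ determines every code of length $N\ge3$. For stabilizer states on $n$ qubits, the corresponding threshold is $\Theta(\sqrt n)$.

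## 1 Introduction

We study how large $g$ must be for the Siegel theta series of degree $g$ to determine a lattice. This series records how many $g$-tuples of lattice vectors have each Gram matrix. We show that in rank $N$ the degree must grow at least like $\sqrt N$. The construction carries the twist of Cai, Fürer and Immerman [2] from graphs to lattices.

The question goes back to Witt [24], who found that $E_8\oplus E_8$ and $D_{16}^+$ have the same theta series in degrees one and two. Milnor [13] used this pair to obtain isospectral flat tori that are not isometric. Igusa [9] and Kneser [10] proved that the agreement extends to degree three, and it fails in degree four. Extremal even unimodular lattices of rank 32, and those of rank 48, also agree through degree three [22]. Degree $N$ always suffices in rank $N$. We know of no earlier family of pairs whose degree of agreement is unbounded.

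The same question arises for binary codes, where the invariant is the weight enumerator of genus $g$ [15, 21]. Genus $\dim C$ trivially determines a code $C$. We show that the worst-case threshold in length $N$ is $N^{1/2+o(1)}$. Van den Nest, Dehaene and De Moor [23] proved that analogous counts of $n$-tuples classify $n$-qubit stabilizer states up to local Clifford operations. We show that tuples of length $\Theta(\sqrt n)$ are necessary and sufficient. Two gaps remain: a factor $\sqrt{\log N}$ for codes, and the range between $\sqrt N$ and $N$ for lattices.

Our starting point is the Lasserre lower bound for graph isomorphism of Codenotti, Schoenebeck and Snook [3], obtained independently by O'Donnell, Wright, Wu and Zhou [18]. In [3], removing a twist amounts to solving linear constraints over $\mathbb F_2$, and the twist is undetectable because every refutation of these constraints has large width. Their notion of width, the number of variables in a constraint, does not suit our problem, because a single lattice vector can involve every coordinate.

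We therefore index the constraints by quadratic polynomials, and measure width by the number of products of affine functions needed to write a polynomial. A $g$-tuple of vectors meets only constraints of width at most $g$. For a random base configuration these are simultaneously satisfiable, although the whole system is not. Appendix A gives further background.

**Related Results.** Conway and Sloane [4] obtain equal theta series in degree one by matching cosets through different sign changes. Our bijection is also a piecewise isometry. Counting fibre by fibre in twisted structures is standard for homomorphism counts [16, 20]. Our family of codes is a binary form of the self-dual $\mathbb Z_4$-lifts of a fixed residue code [8, 19], and our base configuration is a hitting set for low-rank forms in the spirit of [6]. The upper bound resembles the edge reconstruction arguments of Lovász [11] and Müller [14]. For a different invariant, the genus-$g$ Tutte polynomial of a matroid, incompleteness for every $g$ was shown in [12].

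## 2 Background and Notation

**Vectors.** For $u,v\in\mathbb F_2^n$, we write $|u|$ for the Hamming weight, $u\cdot v\in\mathbb F_2$ for the inner product, and $u\circ v$ for the coordinatewise product. The all-ones vector is $\mathbf 1$, and $e_i$ is the $i$th unit vector.

**Polynomials.** Fix $a\ge2$. Let $\mathcal A$ be the space of affine functions $\mathbb F_2^{a-1}\to\mathbb F_2$, which has dimension $a$. Let $\mathcal Q$ be the space of functions of degree at most two. It is spanned by the products $uu'$ with $u,u'\in\mathcal A$, and
$$\dim\mathcal Q=1+a(a-1)/2.$$
Every nonzero $Q\in\mathcal Q$ is nonzero on at least a quarter of $\mathbb F_2^{a-1}$. The *width* of $Q$ is the least $r$ such that $Q=u_1u_1'+\dots+u_ru_r'$ with all factors in $\mathcal A$.

**Codes.** A *code* is a subspace of $\mathbb F_2^N$. Two codes are *equivalent* if a coordinate permutation maps one onto the other. A code is *Type II* if it has dimension $N/2$ and all its weights are divisible by 4. Such a code is self-dual and contains $\mathbf 1$.

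**Lattices.** The *norm* of a vector is its squared length, and a *root* is a vector of norm 2. An integral lattice is *even* if all norms are even, and *unimodular* if it has covolume 1. We use two standard facts [5].

- If $C$ is Type II, then $A(C)=\{y/\sqrt2: y\in\mathbb Z^N,\ y\bmod 2\in C\}$ is even unimodular.
- For $N\ge5$, every orthogonal map preserving $\{\pm e_i\pm e_j:i\ne j\}$ is a signed permutation.

### 2.1 Theta Series and Weight Enumerators

For a lattice $\Lambda$, the *Siegel theta series of degree $g$* is
$$\Theta^{(g)}_\Lambda(Z)=\sum_{x_1,\dots,x_g\in\Lambda}\exp\Big(\pi i\sum_{j,k}\langle x_j,x_k\rangle Z_{jk}\Big),$$
where $Z$ ranges over symmetric complex $g\times g$ matrices with positive definite imaginary part. For a code $C$, the *weight enumerator of genus $g$* is the polynomial
$$W^{(g)}_C=\sum_{c_1,\dots,c_g\in C}\ \prod_{i=1}^N X_{(c_1(i),\dots,c_g(i))}$$
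in variables indexed by $\mathbb F_2^g$. Agreement of either invariant for $g$ implies agreement for all smaller values, by taking some of the vectors to be zero.

### 2.2 The Twisted Codes and Lattices

A sequence of points will play the role of the base graph in [2, 3].

**Definition 2.1.** Let $n\ge\max(12a,48)$. A sequence $P=(p_1,\dots,p_n)$ in $\mathbb F_2^{a-1}$ is *admissible* if:

- (A1) $\sum_i p_i=0$;
- (A2) no two and no four of its terms sum to zero;
- (A3) every nonzero $u\in\mathcal A$ is nonzero at more than $n/4$ of its terms.

The *width* $w(P)$ is the least width of a nonzero $Q\in\mathcal Q$ vanishing at every $p_i$, or $\infty$ if there is no such $Q$.

By (A3), we may identify $u\in\mathcal A$ with the vector $(u(p_i))_i$. This makes $\mathcal A$ a code of length $n$, with dual $\mathcal A^\perp$. **A product $uu'$ always means the function in $\mathcal Q$, not its restriction to $P$.**

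Suppose that $4\mid n$, and put $N=2n$. By (A1), every $u\in\mathcal A$ has even weight. Hence $q(u)=|u|/2\bmod 2$ is a quadratic form on $\mathcal A$, and $q(u+\mathbf 1)=q(u)$. Fix a bilinear form $B$ on $\mathcal A$ with
$$B(u,u)=q(u),\qquad B(u,\mathbf 1)=0.$$
To obtain one, write $q$ as an upper triangular form on $\mathcal A/\langle\mathbf 1\rangle$ and pull it back.

**Definition 2.2.** A *twist* is a linear functional $\lambda:\mathcal Q\to\mathbb F_2$. For $u\in\mathcal A$, define the *layer*
$$C_\lambda(u)=\{(v,v+u):\ v\in\mathbb F_2^n,\ \ v\cdot u'=B(u,u')+\lambda(uu')\text{ for all }u'\in\mathcal A\}.$$
Let $C_\lambda=\bigcup_{u\in\mathcal A}C_\lambda(u)\subseteq\mathbb F_2^N$.

The layer of a word is the sum of its two halves. The zero layer
$$D=\{(v,v):v\in\mathcal A^\perp\}$$
does not depend on $\lambda$.

**Claim 2.3.** *$C_\lambda$ is a Type II code of minimum weight at least 12. Its words outside $D$ have weight greater than $n/4$.*

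*Proof.* The defining equations are linear in $(u,v)$. Each of the $2^a$ layers has $2^{n-a}$ elements, so $C_\lambda$ is a code of dimension $n$.

The weight of $(v,v+u)$ is $|u|+2(|v|-|v\circ u|)$. Modulo 2, half of this weight equals
$$q(u)+v\cdot\mathbf 1+v\cdot u=q(u)+B(u,\mathbf 1)+\lambda(u)+B(u,u)+\lambda(u^2).$$
This is zero because $u^2=u$.

The weight is also at least $|u|$, which exceeds $n/4\ge12$ when $u\neq0$. Words of $\mathcal A^\perp$ have even weight, and (A2) excludes weights 2 and 4. So nonzero words of $D$ have weight at least 12. ∎

We pass from codes to lattices by the construction that turns the Golay code into the Leech lattice [5].

**Definition 2.4.** Let $C$ be Type II of length $N$, where $8\mid N$, and let $\delta=N/8\bmod2$. The set $\Lambda(C)$ consists of the vectors $x/\sqrt8$ such that
$$x=\varepsilon\mathbf 1+2y,\qquad \varepsilon\in\{0,1\},\quad y\in\mathbb Z^N,\quad y\bmod2\in C,\quad \sum_ix_i\equiv4\delta\varepsilon\pmod 8.$$
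We call $y\bmod 2$ the *word* of the vector.

**Claim 2.5.** *$\Lambda(C)$ is an even unimodular lattice.*

*Proof.* The vectors with $\varepsilon=0$ form the index-two sublattice
$$\Lambda_0(C)=\Big\{y/\sqrt2\in A(C):\sum_i y_i\equiv0\pmod4\Big\}.$$
Those with $\varepsilon=1$ form the coset $\Lambda_0(C)+z$, where $z=(\mathbf 1-4\delta e_1)/\sqrt8$. We have $2z\in\Lambda_0(C)$, so $\Lambda(C)$ is a lattice of covolume 1. The norm of $z$ is $N/8+\delta$, which is even. Its inner product with $y/\sqrt2\in\Lambda_0(C)$ is the integer $\frac14\sum_i y_i-\delta y_1$. So the lattice is even. ∎

## 3 Lower Bounds for Theta Series

**Theorem 3.1.** *Let $g\ge1$, and let $N\ge2400g^2$ be a multiple of 8. There is a family of at least $2^{N^2/(2400g^2)}$ Type II codes $C$ of length $N$ with the following properties.*

- *The codes are pairwise inequivalent, and the even unimodular lattices $\Lambda(C)$ are pairwise non-isometric.*
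- *All the lattices have the same Siegel theta series of degree $g$, and all the codes have the same weight enumerator of genus $g$.*
- *None of the lattices has a root.*

The theorem follows from four lemmas. In the first three, $P$ is admissible and $4\mid n$.

**Lemma 3.2.** *For each twist $\lambda$, at most $2^nn^a$ twists $\mu$ give a code $C_\mu$ equivalent to $C_\lambda$.*

**Lemma 3.3.** *If $w(P)>g$, then neither $W^{(g)}_{C_\lambda}$ nor $\Theta^{(g)}_{\Lambda(C_\lambda)}$ depends on $\lambda$.*

**Lemma 3.4.** *The lattice $\Lambda(C_\lambda)$ has minimum norm 4. If it is isometric to $\Lambda(C_\mu)$, then $C_\lambda$ and $C_\mu$ are equivalent.*

**Lemma 3.5.** *If $n\ge1200g^2$ and $a=\lfloor n/(12g)\rfloor$, then there is an admissible $P$ with $w(P)>g$.*

*Proof of Theorem 3.1.* Put $n=N/2$ and take $P$ from Lemma 3.5. There are $2^{1+a(a-1)/2}$ twists. By Lemma 3.2, their codes fall into at least
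$$2^{a(a-1)/2-n-a\log_2n}\ \ge\ 2^{N^2/(2400g^2)}$$
equivalence classes. This inequality is checked in Appendix B. Choose one code from each class. Lemma 3.4 gives the first and third properties, and Lemma 3.3 gives the second. ∎

The lemmas are proved as follows.

- We first recover the pairing of coordinates from the light words of a code, which limits the possible equivalences.
- We then express the removal of a twist as a linear system $\varphi(\lambda,\mu)$ over $\mathbb F_2$.
- We show that for random $P$, every refutation of this system has large width.
- In Section 4, solutions of subsystems give a bijection between $g$-tuples.
- In Section 5, we recover the code from its lattice.

### 3.1 Inequivalence of the Codes

**Lemma 3.2 (Restated).** *For each twist $\lambda$, at most $2^nn^a$ twists $\mu$ give a code $C_\mu$ equivalent to $C_\lambda$.*

*Proof.* By (A3), $P$ contains $a$ affinely independent points. Expressing each of the other points in terms of these gives a basis of $\mathcal A^\perp$ whose words have weight at most $a+1$. Thus $D$ is spanned by words of weight at most $2a+2\le n/4$. By Claim 2.3, $D$ is exactly the span of the words of weight at most $n/4$ in any $C_\mu$. So every permutation $\pi$ with $\pi C_\lambda=C_\mu$ preserves $D$.

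Coordinates $i$ and $n+i$ agree on $D$. No other two coordinates do, since $v_i=v_j$ for all $v\in\mathcal A^\perp$ would put $e_i+e_j$ in $\mathcal A$, contrary to (A3). Therefore $\pi$ permutes the pairs $\{i,n+i\}$. The induced permutation $\rho\in S_n$ preserves $\mathcal A^\perp$, and hence $\mathcal A$.

Applying this to the coordinate functions of $\mathbb F_2^{a-1}$, we find an affine map $\alpha$ with $\alpha(p_i)=p_{\rho(i)}$ for all $i$. There are at most $n^a$ choices for $\alpha$, because it is determined by the images of $a$ affinely independent points of $P$. The points are distinct by (A2), so $\alpha$ determines $\rho$. Each $\rho$ arises from $2^n$ permutations $\pi$.

Finally, $\pi C_\lambda$ determines $\mu$, because the products $uu'$ span $\mathcal Q$. ∎

### 3.2 Relating Flips to Linear Constraints

For $s\in\mathbb F_2^n$, let the *flip* $\pi_s$ exchange coordinates $i$ and $n+i$ whenever $s_i=1$.

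**Definition 3.6.** The system $\varphi(\lambda,\mu)$ has variables $s_1,\dots,s_n$. For each $Q\in\mathcal Q$, it contains the constraint
$$\sum_{i=1}^nQ(p_i)\,s_i=\lambda(Q)+\mu(Q).$$

**Proposition 3.7.** *If $s$ satisfies the constraints indexed by $u\mathcal A$, then $\pi_s$ maps $C_\lambda(u)$ bijectively onto $C_\mu(u)$.*

*Proof.* The flip sends $(v,v+u)$ to $(v',v'+u)$, where $v'=v+s\circ u$. For $u'\in\mathcal A$,
$$v'\cdot u'=B(u,u')+\lambda(uu')+\sum_is_i\,(uu')(p_i)=B(u,u')+\mu(uu').$$
So the image lies in $C_\mu(u)$. The two layers have the same size. ∎

### 3.3 Refutations of $\varphi(\lambda,\mu)$ Have Large Width

Adding constraints corresponds to adding the polynomials that index them. A refutation is therefore a polynomial $Q$ that vanishes on $P$ and has $\lambda(Q)\ne\mu(Q)$. When $\dim\mathcal Q>n$, some pairs of twists have a refutation. But every refutation has width at least $w(P)$.

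**Proposition 3.8.** *Suppose $w(P)>g$. For all $u_1,\dots,u_g\in\mathcal A$, the constraints indexed by $u_1\mathcal A+\dots+u_g\mathcal A$ have a common solution.*

*Proof.* Every element of this subspace has width at most $g$. Thus the evaluation map $Q\mapsto(Q(p_i))_i$ is injective on it. We may therefore regard $\lambda+\mu$ as a linear functional on the image, and extend it to $\mathbb F_2^n$. The extension has the form $v\mapsto s\cdot v$, and this $s$ is a solution. ∎

**Lemma 3.5 (Restated).** *If $n\ge1200g^2$ and $a=\lfloor n/(12g)\rfloor$, then there is an admissible $P$ with $w(P)>g$.*

*Proof.* Choose $p_1,\dots,p_{n-1}$ independently and uniformly, and let $p_n$ be their sum. Then (A1) holds, and any $n-1$ of the points are independent and uniform.

A given two or four points sum to zero with probability $2^{1-a}$. So (A2) fails with probability at most $n^42^{1-a}$.

A nonconstant affine function has a binomially distributed number of ones on the first $n-1$ points. By Hoeffding's inequality, this number is at most $n/4$ with probability at most $e^{-(n-3)/8}$. So (A3) fails with probability at most $2^ae^{-(n-3)/8}$.

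At most $2^{2ga}\le2^{n/6}$ polynomials have width at most $g$. Each nonzero one vanishes on the first $n-1$ points with probability at most $(3/4)^{n-1}$. So $w(P)\le g$ with probability at most $2^{n/6}(3/4)^{n-1}$.

These three bounds sum to less than 1, as checked in Appendix B. ∎

## 4 Proof that the Theta Series Agree

**Lemma 3.3 (Restated).** *If $w(P)>g$, then neither $W^{(g)}_{C_\lambda}$ nor $\Theta^{(g)}_{\Lambda(C_\lambda)}$ depends on $\lambda$.*

*Proof.* Fix twists $\lambda,\mu$ and a tuple $(u_1,\dots,u_g)\in\mathcal A^g$. Take $s$ from Proposition 3.8. By Proposition 3.7, the single permutation $\pi_s$ maps $C_\lambda(u_j)$ onto $C_\mu(u_j)$ for every $j$.

Applying one coordinate permutation to all $g$ words leaves their monomial unchanged. Hence
$$C_\lambda(u_1)\times\dots\times C_\lambda(u_g)\qquad\text{and}\qquad C_\mu(u_1)\times\dots\times C_\mu(u_g)$$
contribute equally to the two enumerators. These products partition $C_\lambda^g$ and $C_\mu^g$, so summing over $(u_1,\dots,u_g)$ gives $W^{(g)}_{C_\lambda}=W^{(g)}_{C_\mu}$.

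Now let $\Lambda_\lambda(u)$ be the set of vectors of $\Lambda(C_\lambda)$ whose word lies in $C_\lambda(u)$. A coordinate permutation preserves both $\varepsilon$ and $\sum_i x_i$ in Definition 2.4, and it acts on the word by the same permutation. Thus $\pi_s$ maps $\Lambda_\lambda(u_j)$ bijectively onto $\Lambda_\mu(u_j)$ for every $j$. Since $\pi_s$ is orthogonal, the resulting bijection
$$\prod_j\Lambda_\lambda(u_j)\longrightarrow\prod_j\Lambda_\mu(u_j)$$
preserves Gram matrices. Summing over $(u_1,\dots,u_g)$ shows that the theta series are equal. ∎

## 5 $\Lambda(C_\lambda)$ Has No Roots

**Lemma 3.4 (Restated).** *The lattice $\Lambda(C_\lambda)$ has minimum norm 4. If it is isometric to $\Lambda(C_\mu)$, then $C_\lambda$ and $C_\mu$ are equivalent.*

*Proof.* We list the nonzero vectors of norm at most 4. A vector with $\varepsilon=1$ has norm at least $N/8>4$. A vector with $\varepsilon=0$ is $y/\sqrt2$, so we need $\sum_i y_i^2\le8$. By Claim 2.3, its word is then zero, and all $y_i$ are even. The condition $\sum_i y_i\equiv0\pmod4$ excludes $y=\pm2e_i$ and admits $y=\pm2e_i\pm2e_j$. The vectors in question are therefore exactly $\sqrt2(\pm e_i\pm e_j)$ with $i\neq j$, and they have norm 4.

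An isometry from $\Lambda(C_\lambda)$ to $\Lambda(C_\mu)$ preserves this set, so it is a signed permutation. It then preserves $\varepsilon$ and maps $\Lambda_0(C_\lambda)$ onto $\Lambda_0(C_\mu)$. Every codeword is the word of a vector in $\Lambda_0$, namely its $0/1$ lift divided by $\sqrt2$. Signs disappear modulo 2, so the underlying permutation maps $C_\lambda$ onto $C_\mu$. ∎

This completes the proof of Theorem 3.1.

## 6 Upper Bounds for Codes and Stabilizer States

Let a finite group $G$ act linearly on a finite $\mathbb F_2$-space $V$, and diagonally on $V^g$. Call two subspaces $C,C'$ *$g$-indistinguishable* if $|O\cap C^g|=|O\cap (C')^g|$ for every $G$-orbit $O\subseteq V^g$. For $G=S_N$ and $V=\mathbb F_2^N$, this says that $W^{(g)}_C=W^{(g)}_{C'}$.

**Lemma 6.1.** *Let $g\ge1$ satisfy $2^{g(g+1)/2}\ge4|G|$. Then $g$-indistinguishable subspaces lie in the same $G$-orbit.*

*Proof.* Summing over all orbits gives $|C|=|C'|$. Let $y\in V^g$ have orbit $O$ and stabilizer $G_y$. The number of $\gamma\in G$ with $y\in(\gamma C)^g$ is $|G_y|\,|O\cap C^g|$, and it is the same for $C'$. Summing over $y\in C^h\times\{0\}^{g-h}$ gives
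$$\sum_\gamma\xi_\gamma^h=\sum_\gamma\eta_\gamma^h\quad(0\le h\le g),\qquad\text{where}\quad \xi_\gamma=\frac{|C\cap\gamma C|}{|C|},\quad \eta_\gamma=\frac{|C\cap\gamma C'|}{|C|}.$$
All $\xi_\gamma$ and $\eta_\gamma$ lie in $\{1,\frac12,\frac14,\dots\}$. Consider the polynomial
$$f(t)=\prod_{i=1}^g(2^it-1).$$
It has degree $g$, so $\sum_\gamma f(\xi_\gamma)=\sum_\gamma f(\eta_\gamma)$. It vanishes at $2^{-j}$ for $1\le j\le g$. For $j>g$, the value $f(2^{-j})$ has sign $(-1)^g$ and absolute value less than 1.

Suppose $C$ and $C'$ lie in different orbits. Then no $\eta_\gamma$ equals 1, while $\xi_\gamma=1$ for the identity. Hence
$$f(1)\le\sum_\gamma f(\eta_\gamma)-\sum_{\gamma:\,\xi_\gamma<1}f(\xi_\gamma)\le|G|,$$
since the two sums have the same sign and absolute value at most $|G|$. But
$$f(1)=2^{g(g+1)/2}\prod_{i=1}^g(1-2^{-i})>\tfrac14\,2^{g(g+1)/2}\ge|G|,$$
a contradiction. ∎

**Theorem 6.2.** *For $N\ge3$, the weight enumerator of genus $\lceil\sqrt{2N\log_2N}\rceil$ determines every binary code of length $N$ up to equivalence. For multiples $N\ge2400$ of 8, genus $\lfloor\sqrt{N/2400}\rfloor$ does not suffice, even for Type II codes.*

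*Proof.* Apply Lemma 6.1, using $4\cdot N!\le N^N$, and Theorem 3.1. ∎

Up to Pauli operators, an $n$-qubit stabilizer state is a Lagrangian subspace of $(\mathbb F_2^2)^n$. Local Clifford operations act through $G=\mathrm{SL}_2(\mathbb F_2)^n$, which has order $6^n$. The invariants of [23] are the orbit counts $|O\cap C^g|$ for this action.

**Theorem 6.3.** *Orbit counts of $\lceil3\sqrt n\rceil$-tuples classify $n$-qubit stabilizer states up to local Clifford equivalence. For $n\ge1200$, orbit counts of $\lfloor\sqrt{n/1200}\rfloor$-tuples do not.*

*Proof.* If $g\ge3\sqrt n$, then $g(g+1)/2\ge2+n\log_26$, so Lemma 6.1 applies.

For the lower bound, let $g=\lfloor\sqrt{n/1200}\rfloor$, take $P$ from Lemma 3.5, and put
$$S_\lambda=\{(u,v)\in\mathcal A\times\mathbb F_2^n:\ v\cdot u'=\lambda(uu')\text{ for all }u'\in\mathcal A\}.$$
This space has dimension $n$. The symplectic product of two elements $(u,v)$ and $(u',v')$ is $\lambda(uu')+\lambda(u'u)=0$, so it is Lagrangian.

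The map $(u,v)\mapsto(u,v+s\circ u)$ belongs to $G$. Given $u_1,\dots,u_g$, choose $s$ by Proposition 3.8. The calculation in Proposition 3.7 shows that this map sends the elements of $S_\lambda$ over each $u_j$ bijectively to those of $S_\mu$. Summing over $(u_1,\dots,u_g)$ shows that all the $S_\lambda$ are $g$-indistinguishable.

The $S_\lambda$ are distinct, and by Appendix B there are more than $2^{3n}>|G|$ of them. So they do not all lie in one orbit. ∎

## A Additional Background on Theta Series

**Flat tori.** The theta series of degree one carries the same information as the Laplace spectrum of the associated flat torus. Higher degrees also record the angles between vectors. See [17] for a survey of the isospectral problem.

**Linear relations.** Linear dependence among many theta series is weaker than equality of two. For example, the theta series of the 24 even unimodular lattices of rank 24 become linearly independent only in degree 12 [1]. Such relations do not by themselves produce a pair with equal series.

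**Conformal field theory.** The genus-$g$ partition function of the chiral theory of an even unimodular lattice depends on the lattice only through its rank and $\Theta^{(g)}$. Gaberdiel and Volpato [7] studied the genus at which such theories separate in central charges 16 and 24. The lattices of Theorem 3.1 give theories of central charge $O(g^2)$ that agree through genus $g$.

## B Computation of the Constants

Let $n\ge1200g^2$ and $a=\lfloor n/(12g)\rfloor$. Then $a\ge100$, so $a\ge0.99\,n/(12g)$ and
$$a^2\ge\frac{0.98\,n^2}{144g^2}\ge8n.$$

**The number of classes.** We have $a(a-1)/2\ge0.495a^2$, which in particular exceeds $3n$. We also have $n\le0.125a^2$. Since $(2\log_2a-3)/a$ is decreasing for $a\ge100$,
$$a\log_2n\le a(2\log_2a-3)\le0.11a^2.$$
With $N=2n$, it follows that
$$\frac{a(a-1)}2-n-a\log_2n\ \ge\ \frac{a^2}4\ \ge\ \frac{0.98N^2}{2304g^2}\ \ge\ \frac{N^2}{2400g^2}.$$

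**The failure probabilities.** Using $12a\le n\le a^2/8$, the three bounds in Lemma 3.5 satisfy
$$n^42^{1-a}\le a^82^{-11-a},\qquad 2^ae^{-(n-3)/8}\le2e^{-n/15},\qquad 2^{n/6}(3/4)^{n-1}\le2\cdot2^{-n/5}.$$
For $a\ge100$ and $n\ge1200$, each is less than $10^{-10}$.
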